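# Correcting Best Match Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Best match graphs (BMGs) record, for every gene, its closest relatives in every other species. Graphs estimated from sequence data contain errors, and finding a nearest BMG is NP-hard. We show that an optimal correction with at most $k$ arc modifications can be found in time $f(k)\,n^{O(1)}$, where $n$ is the number of genes and the number of species is unrestricted. This holds for editing, completion, and deletion. We also determine the approximability of editing: a factor $5n$ can be achieved in polynomial time, whereas a factor $n^{1-\varepsilon}$ is NP-hard for every $\varepsilon>0$. Both algorithms rest on a local characterization of BMGs. In particular, the best match lists of a set of genes derive from a common tree if and only if every five of them do.

## 1 Introduction

Most graph-based methods for orthology detection begin by listing, for each gene, the most similar genes in every other genome. These best hits estimate a relation that is defined by the unknown gene tree. Geiß et al. [1] formalized this relation as follows.

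**Definition 1.** Let $T$ be a rooted tree with leaf set $L$, and let $\sigma$ assign a species, or *color*, to each leaf. The digraph $G(T,\sigma)$ on $L$ contains the arc $xy$ if $\sigma(x)\ne\sigma(y)$ and no leaf of color $\sigma(y)$ has a lower last common ancestor with $x$ than $y$ has. A colored digraph of this form is a *best match graph* (BMG), and $T$ is said to *explain* it.

BMGs can be recognized in polynomial time [1, 2], and they reveal false orthology assignments [3]. An empirical best hit graph, however, is rarely a BMG. The question that motivated [1] was whether the structure of BMGs can be used to repair such data.

**Definition 2.** Given a colored digraph $(G,\sigma)$ and an integer $k$, *BMG Editing* asks whether at most $k$ insertions and deletions of arcs turn $(G,\sigma)$ into a BMG. *BMG Completion* permits only insertions, and *BMG Deletion* only deletions.

Schaller, Stadler and Hellmuth [4] proved that all three problems are NP-complete for every fixed number of at least two colors. They also characterized two-colored BMGs among the sink-free digraphs by forbidden induced subgraphs. This makes deletion and completion fixed-parameter tractable for sink-free inputs with two colors. They left editing open even in that case, and they suspected that fixed-parameter tractability fails for three or more colors. Heuristics for editing were developed in [5].

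There are two obstacles. First, the characterizations for more than two colors [2, 4] involve the consistency of a set of rooted triples, and restoring consistency by removing few triples is W[2]-hard in general [7]. Second, BMGs are not hereditary [1, 6]. A gene without a match in some species must be given one, and any gene of that species is a candidate.

The main result of this contribution is that all three problems are nevertheless fixed-parameter tractable in $k$ alone (Thm. 3). Section 3 shows that every inconsistency in best match data is visible in the lists of five genes (Thms. 1 and 2), which yields a $5n$-approximation for editing (Cor. 2). Section 4 reduces the modification problems to instances in which an auxiliary graph of genes, clusters, and species has no large topological clique. In Section 5 we solve these instances with a model checking theorem of Schirrmacher et al. [11]. We then show that the approximation factor cannot be improved to $n^{1-\varepsilon}$ unless P = NP (Thm. 4).

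## 2 Preliminaries

### 2.1 Notation

Arcs between vertices of the same color have to be deleted in any case, so we assume that there are none. We write $n=|L|$, and $A[s]$ denotes the vertices of color $s$ in $A\subseteq L$. The *interface* of $A$ is
$$I(A)=\sigma(A)\cap\sigma(L\setminus A).$$
Adding a vertex to $A$ or removing one changes $|I(A)|$ by at most one.

Two sets $A,B$ *overlap* if $A\cap B$, $A\setminus B$ and $B\setminus A$ are non-empty. Three elements, one from each of these sets, are *witnesses* of the overlap. We identify a tree with its family of *clusters*, i.e., with an overlap-free family of non-empty sets that contains $L$ and the singletons. Thus $\operatorname{lca}(A)$ is the smallest cluster containing $A$. A *star* has no clusters besides its leaf set and the singletons.

A *row* is a pair $(x,s)$ of a vertex and a color. Its value $N_s(x)$ is the set of out-neighbors of $x$ of color $s$. For the *own row* of $x$ we put $N_{\sigma(x)}(x)=\{x\}$. A row is *full* if its value is $L[s]$, and *partial* otherwise. Each row determines a *$D$-set* and an *$E$-set*:
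$$D_s(x)=\{z\in L\mid N_s(z)\subseteq N_s(x)\},\qquad E_s(x)=\{z\in L\mid N_s(z)\subsetneq N_s(x)\}.$$
Note that $D_s(x)[s]=N_s(x)$. The $D$-sets play the role that the extended reachable sets of [1] play for two colors.

A superscript $T$ refers to $G(T,\sigma)$. Thus $N^T_s(x)=C[s]$, where $C$ is the smallest cluster that contains $x$ and meets $L[s]$.

An *edit* of $T$ is an ordered pair $xy$ on which $G$ and $G(T,\sigma)$ differ, and $x$ is its *tail*. A row is *explained* by $T$ if $N_s(x)=N_s^T(x)$, and *edited* otherwise. A color is *clean* if none of its rows is edited.

We fix a positive integer price for insertions and one for deletions. The *cost* of $T$ is the total price of its edits. Prices $1$ and $k+1$ cover all three problems of Def. 2.

### 2.2 Basic Properties

For $\sigma(x)\neq\sigma(y)$, the pair $xy$ is an arc of $G(T,\sigma)$ exactly if the largest cluster containing $x$ but not $y$ has no vertex of color $\sigma(y)$. This gives

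**Observation 1.** *Let $A$ be a cluster of $T$. Then $G(T,\sigma)[A]$ is the BMG of the subtree on $A$, and no other arc depends on this subtree. For $s\in\sigma(A)$ we have $N^T_s(x)\subseteq A$ if $x\in A$, and $N^T_s(x)\cap A\in\{\emptyset,A[s]\}$ if $x\notin A$.*

**Lemma 1.** *A tree $T$ explains all rows of color $s$ if and only if these rows are non-empty, every $D_s(x)$ is a cluster, and no cluster overlaps any $E_s(x)$.*

*Proof.* Suppose that $T$ explains these rows, and put $Y=N_s(x)$. Let $M$ be the largest cluster with $M[s]=Y$. Then $M\subseteq D_s(x)$. For $z\in D_s(x)\setminus M$, the cluster defining $N^T_s(z)$ would properly contain $M$ without containing further vertices of color $s$. Hence $D_s(x)=M$. If $|Y|=1$, then $E_s(x)$ is empty. Otherwise it is the union of the children of $\operatorname{lca}(Y)$ that meet $Y$. In neither case does it overlap a cluster.

Conversely, let $C$ be the smallest cluster that contains $x$ and meets $L[s]$. Then $C\subseteq D_s(x)$, so $C[s]\subseteq N_s(x)$. If there were a vertex $y'\in N_s(x)\setminus C$, then $x$, $y'$ and any $y\in C[s]$ would witness an overlap of $C$ and $E_s(x)$. ∎

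## 3 A Local Characterization

### 3.1 Conflicts

**Definition 3.** A *conflict* is a set of rows of one of the following forms.

- **(C1)** A single empty row.
- **(C2)** Two rows $(x,s)$, $(y,t)$ such that $D_s(x)$ overlaps $D_t(y)$ or $E_t(y)$, together with the rows of colors $s$ and $t$ of three witnesses.

The *support* of a conflict consists of the vertices that contribute a row other than their own row.

A conflict has at most eight rows, at most two colors, and a support of size at most five. Whether $z$ belongs to $D_s(x)$ or $E_s(x)$ depends only on the rows $(z,s)$ and $(x,s)$. By Lemma 1, therefore, every tree edits a row of every conflict.

**Theorem 1.** *The following statements are equivalent for any number of colors.*

1. *$(G,\sigma)$ is a BMG.*
2. *$(G,\sigma)$ has no conflict.*
3. *No row is empty, and every induced subgraph with at most 13 vertices is an induced subgraph of some BMG.*

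*Proof.* Clearly (1) implies (2) and (3). If (2) holds, then the $D$-sets, the singletons and $L$ form a tree, which explains $G$ by Lemma 1.

Now suppose that $G$ has a conflict but no empty row. We construct a set $W$ that violates (3). If two rows of one color have overlapping values, we take their two vertices and three witnesses. This configuration cannot occur in a BMG, where all values have the form $C[s]$ for clusters $C$.

Otherwise take a conflict of type (C2). Its values form an overlap-free family of at most eight sets, so membership in these sets divides their union into at most eight classes. Let $W$ contain the at most five vertices of the conflict and one vertex from each class.

Suppose that $G[W]$ is an induced subgraph of a BMG, and restrict an explaining tree to $W$. A value that meets $W$ is thereby replaced by its intersection with $W$. All values of the conflict meet $W$, and their inclusions and non-inclusions are preserved. Hence the BMG of the restricted tree has a conflict, which is impossible. ∎

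The set $W$ can be found in polynomial time, and one of its at most $156$ ordered pairs must be edited. Deletions cannot repair an empty row, and insertions cannot create one. The usual search tree [8] therefore gives

**Corollary 1.** *BMG Deletion can be solved in time $156^k n^{O(1)}$. The same holds for BMG Completion on inputs without empty rows.*

### 3.2 Incomplete Data

We next disregard the out-neighborhoods of some genes, while keeping these genes as potential best matches.

**Theorem 2.** *Let $L_0\subseteq L$. A tree on $L$ explaining all rows of the vertices in $L_0$ exists if and only if no conflict has its support in $L_0$. In particular, it exists if and only if one exists for every subset of $L_0$ with at most five elements. It can be constructed in polynomial time.*

*Proof.* Only sufficiency needs a proof, and we may assume $L_0\ne\emptyset$. A *value* will mean the value of a row of a vertex in $L_0$. Values are non-empty. They do not overlap, since the witnesses of such an overlap would contribute only their own rows to a conflict.

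For a value $Y=N_s(x)$ put $D_Y=D_s(x)\cap L_0$ and $E_Y=E_s(x)\cap L_0$. The sets $D_Y$, the singletons and $L_0$ form a tree on $L_0$ in which no cluster overlaps any $E_Y$. Let $M_Y=D_Y$ if $E_Y=\emptyset$. Otherwise let $M_Y$ be the smallest cluster properly containing $E_Y$. In both cases $M_Y\subseteq D_Y$, and $M_Y$ contains a vertex with value $Y$.

Attach each $y\notin L_0$ as a child of $M_Y$, where $Y$ is the smallest value containing $y$. If $M_Y$ is a leaf, we first insert a new parent above it, which takes over its role. Vertices that lie in no value are attached to a new root.

Let $z\in L_0$, $s\ne\sigma(z)$, and $Y=N_s(z)$. By construction, the leaves of color $s$ below $D_Y$ are exactly those in $Y$. Let $Q$ be the lowest ancestor of $z$ that has a leaf $y$ of color $s$ below it. Then $Q$ lies at or below $D_Y$, and we must show that all of $Y$ lies below $Q$.

If $E_Y=\emptyset$, then either $|Y|=1$ or all of $Y$ is attached directly to $D_Y$, and we are done. Otherwise $Q$ meets $E_Y$: either $y\in E_Y$, or $y$ is attached to some $M_{Y'}$ with $Y'\subseteq Y$, and $M_{Y'}$ meets $E_Y$. Since $z\notin E_Y$, the cluster $Q$ properly contains $E_Y$. Hence it contains $M_Y$ and all $M_{Y'}$ with $Y'\subsetneq Y$, and thus all of $Y$. ∎

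**Corollary 2.** *The minimum number of genes whose out-neighborhoods have to be changed to obtain a BMG can be approximated within a factor $5$ in polynomial time. BMG Editing can be approximated within a factor $5n$.*

*Proof.* Take a maximal family of conflicts with pairwise disjoint supports. Its size $p$ is a lower bound for both optima. Theorem 2, applied to the complement of these supports, yields a tree whose edits have at most $5p$ distinct tails. ∎

## 4 Reduction of the Modification Problems

**Throughout this section, $k\geq1$ is the parameter of the input.** We follow the strategy of the irrelevant vertex technique [9], in that we simplify an instance as long as it contains a large, highly connected part. This requires a slightly more general problem.

### 4.1 Blocks and Ties

**Definition 4.** An *instance* consists of a colored digraph $(G,\sigma)$, a budget $k'\le k$, a partition of $L$ into *blocks*, each of which induces the BMG of a star, and an equivalence relation on the blocks. Equivalent blocks are *tied*.

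A tree is *admissible* if every block is a cluster whose subtree is a star, and tied blocks are siblings. A *solution* is an admissible tree of cost at most $k'$.

A cluster is *upper* if it meets at least two blocks. A block is *heavy* if it has more than $2k$ vertices, and *light* otherwise. Two blocks are siblings exactly if no cluster overlaps their union. Lemma 1 and Observation 1 thus imply

**Observation 2.** *Let $H$ agree with $G$ inside the blocks. Then $H$ is explained by an admissible tree if and only if it has no empty row, and no block or $D$-set of $H$ overlaps a $D$-set of $H$, an $E$-set of $H$, a block, or a union of two tied blocks. In this case the $D$-sets, the blocks, the singletons and $L$ form such a tree.*

**Normalization.** In an admissible tree, the vertices of a block $b$ have no best matches outside $b$ in the colors of $\sigma(b)$. We delete all such arcs from $G$.

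For $s\notin\sigma(b)$, all vertices of $b$ have the same best matches of color $s$. If $b$ is heavy, then in any solution this set is the value taken by a strict majority of the corresponding rows of $G$. We give all these rows the majority value.

We subtract the price of these changes from the budget. We reject if a majority is missing or the budget becomes negative. The solutions do not change, and all instances are normalized from now on.

No solution edits a row $(x,s)$ for which the block of $x$ is heavy or contains color $s$. All other rows are called *free*. In particular, all tails lie in light blocks.

**Contraction.** A union $Y$ of blocks is *resolved* if it overlaps no union of two tied blocks and $G[Y]$ is explained by an admissible tree on $Y$. Observation 2 tests this in polynomial time.

To *contract* a resolved set $Y$, we make it a single block, discard the ties inside it, replace $G[Y]$ by the BMG of a star, and normalize. By Observation 1, every solution of the new instance yields a solution of the old one. Conversely, every old solution that has $Y$ as a cluster yields a new one.

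### 4.2 Solutions with Small Interfaces

An instance is *shallow* if, in every solution $T$ and for every vertex $x$, there are at most $5k$ colors $s$ that do not occur in the block of $x$ and satisfy $N_s^T(x)\ne L[s]$.

**Lemma 2.** *Finding a minimum-cost tree for $(G,\sigma)$, provided its cost is at most $k$, reduces in time $2^{O(k\log k)}n^{O(1)}$ to solving shallow instances with at most $n$ vertices.*

*Proof.* Choose a maximal family of conflicts no two of which share a row other than an own row. If it has more than $k$ members, we reject. Otherwise let $U$ be the set of its rows that are not own rows. Every conflict contains a row of $U$. Let $X^*$ and $S^*$ be the vertices and colors of the rows in $U$, so that $|X^*|\le5k$ and $|S^*|\le2k$.

The sets $D_t(x)$ with $t\notin S^*$, the singletons and $L$ form an overlap-free family $\mathcal D$. We claim that
$$\emptyset\neq N_s(z)\subseteq A\quad\text{whenever } A\in\mathcal D,\ z\in A,\ s\in\sigma(A),\ (z,s)\notin U. \tag{1}$$
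Indeed, suppose $y'\in N_s(z)\setminus A$, and take $y\in A[s]$. Then $z,y,y'$ witness that $A$ overlaps $E_s(z)$ if $y\in N_s(z)$, and $D_s(z)$ otherwise. This is a conflict that avoids $U$.

By (1) and Theorem 1, every member of $\mathcal D$ that is disjoint from $X^*$ induces a BMG.

We compute the optimal cost of $G[A]$, if it is at most $k$, for all $A\in\mathcal D$ in order of increasing size. Fix $A$ with $|A|\ge 2$, and let $t\in\sigma(A)\setminus S^*$. By (1), a partial row $(z,t)$ of $G[A]$ has the $D$-set $D_t(z)\subsetneq A$. We call it a *$t$-set*. For $S'\supseteq S^*$ we select two families among the $t$-sets with $t\notin S'$:

- $\mathcal M(S')$ consists of the maximal ones that meet $X^*$.
- $\mathcal F(S')$ consists of those that lie in a $t'$-set for more than $k$ colors $t'\notin S'$.

Take as blocks the maximal sets among $\mathcal M(S')$, $\mathcal F(S')$ and the singletons of $A$. Replace the subgraphs on the blocks by BMGs of stars, and introduce no ties.

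If $|S'|\le3k$, this instance is shallow. To see this, suppose that $z$ has partial rows in $G[A]$ for more than $k$ colors $t\notin S'$ that do not occur in its block. The sets $D_t(z)$ form a chain. Its smallest member belongs to $\mathcal F(S')$, so it lies in the block of $z$, although it contains the corresponding color $t$. This contradiction leaves at most $4k$ partial rows of $z$ in colors outside its block, and a solution creates at most $k$ more.

We now generate a list of sets $S'$, beginning with $S^*$. For each listed $S'$ and each of the at most $5k$ sets $M\in\mathcal M(S')$, fix a color $t_M\notin S'$ for which $M$ is a $t_M$-set. If $|S'\setminus S^*|<k$, add $S'\cup\{t_M\}$ to the list. The list has at most $(5k+1)^k$ entries.

Let $T$ be optimal for $G[A]$, with cost at most $k$. At most $k$ colors are not clean. By adding such colors as long as possible, we reach a listed $S'$ for which all $t_M$ are clean. The members of $\mathcal M(S')$ are then clusters of $T$ by Lemma 1.

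Let $F\in\mathcal F(S')$ lie in no member of $\mathcal M(S')$. Then $F$ is contained in a $t'$-set $D$ for a clean color $t'\notin S'$, and $D\cap X^*=\emptyset$. Since $D$ is a cluster and $G[D]$ is a BMG, optimality implies that the subtree on $D$ explains $G[D]$. By (1), $F$ is a $D$-set of $G[D]$ and hence a cluster of $T$.

Thus all blocks are clusters of $T$. By Observation 1, the optimum for $A$ is the minimum, over the list, of the least feasible budget of the instance plus the optima of its blocks. The latter are already known. ∎

**Definition 5.** A solution is *narrow* if $|I(P)|\le9k$ for all its upper clusters $P$.

**Lemma 3.** *In polynomial time, a shallow instance can be rejected correctly or transformed into an equivalent instance that has a narrow solution whenever it has a solution.*

*Proof.* Let $P$ be an upper cluster of a solution $T$ with $|I(P)|>7k$. For $z\in P$ and $s\in I(P)$ we have $N^T_s(z)\neq L[s]$. By shallowness, the block of $z$ contains more than $2k$ colors. Hence $P$ is a union of heavy blocks.

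Suppose that $y$ lies in a heavy block, that $|I(D_s(y))|>8k$, and that the set $Q$ of vertices of $D_s(y)$ lying in heavy blocks meets at least two blocks. In any solution $T$, the cluster $D^T_s(y)$ differs from $D_s(y)$ only in tails. It is therefore upper and has more than $7k$ interface colors, so it equals $Q$. Since $Q$ contains no tail, it is resolved. We contract $Q$, or reject if it is not a resolved union of blocks. This preserves shallowness and reduces the number of blocks.

When the rule no longer applies, take a solution of the form given in Observation 2. An upper cluster $P$ with $|I(P)|>9k$ would be a set $D_s^T(y)$ consisting of heavy blocks. Then $|I(D_s(y))|>8k$, and the rule would apply with $Q=P$. ∎

We call a further transformation *safe* if it preserves the existence of a narrow solution and every solution of the new instance can be converted efficiently into a solution of the old one. Rejection is safe if there is no narrow solution. We assume that there are at least two blocks, since otherwise the instance is trivial.

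### 4.3 An Auxiliary Graph

We extend Def. 3 by two further kinds of conflicts.

- **(C3)** A row $(x,s)$ such that $D_s(x)$ overlaps a block or a union of two tied blocks, together with the rows of color $s$ of three witnesses.
- **(C4)** Rows $(x,s),(a,s),(b,s)$ such that $|I(D_s(x))|>10k$ and $a,b\in D_s(x)$ lie in different blocks.

A narrow solution edits a free row of each conflict. For (C4), the cluster $D^T_s(x)$ would otherwise be upper and differ from $D_s(x)$ in at most $k$ vertices.

Choose a maximal family of conflicts with pairwise disjoint sets of free rows. We reject if it has more than $k$ members or if some conflict has no free row. Otherwise let $U$ now denote the set of free rows of this family. **Every conflict contains a row of $U$.**

A block is *special* if one of its vertices has a row in $U$. There are at most $5k$ special blocks, and they are light. Let $X^*$ be their union, and put $L_0=L\setminus X^*$. Let $S^*$ consist of $\sigma(X^*)$ and the colors of the rows in $U$. Then $|X^*|\le10k^2$ and $|S^*|\le12k^2$.

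Let $T_0$ consist of $L$, $L_0$ (if non-empty), the blocks, the singletons, and all sets $D_s(x)\cap L_0$ with $(x,s)\notin U$ that meet at least two blocks.

**Lemma 4.** *$T_0$ is a tree with the following properties.*

1. *Every upper cluster has at most $20k^2$ interface colors, and contains both or neither of any two tied blocks in $L_0$.*
2. *If $z\in L_0$ and $N_s(z)\cap L_0\ne\emptyset$, then $N_s(z)\cap L_0=N_s^{T_0}(z)$.*

*Proof.* An overlap in $T_0$, or the separation of two tied blocks in $L_0$, gives a conflict (C2) or (C3) with witnesses in $L_0$. Such a conflict avoids $U$. The interface bound follows in the same way from (C4) and $|X^*|\le10k^2$.

For (2), normalization settles the case that $s$ occurs in the block of $z$. Otherwise $D_s(z)\cap L_0$ is a cluster. It contains the smallest cluster $Q$ that contains $z$ and meets $L[s]$, so $Q[s]\subseteq N_s(z)\cap L_0$. Suppose $y'\in (N_s(z)\cap L_0)\setminus Q$. Then $Q=D_r(w)\cap L_0$ for some $(w,r)\notin U$. The vertices $z$, $y'$ and any $y\in Q[s]$ witness an overlap of $D_r(w)$ and $E_s(z)$. This conflict avoids $U$. ∎

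**Definition 6.** The undirected graph $\Gamma$ has a node for every gene (vertex of $G$), every color, every block, and every upper cluster of $T_0$. Each gene is adjacent to its color and to its block. Each block, and each upper cluster other than $L$, is adjacent to its parent in $T_0$. Finally, each class of tied blocks is joined into a path by *tie edges*.

Put $K=30k^2$. A set $P\subseteq L$ is *separable* if at most $K$ nodes, none of which is a gene or a heavy block, meet all paths of $\Gamma$ between the genes in $P$ and those in $L\setminus P$. Complements of separable sets are separable.

**Lemma 5.** *The upper clusters of $T_0$, and those of every narrow solution $T$, are separable.*

*Proof.* Let $P\ne L$ be an upper cluster of $T_0$. By Lemma 4(1) it suffices to delete the node $P$, the colors in $I(P)$, and the special blocks.

Now let $P$ be an upper cluster of $T$. Let $X$ be the union of the at most $6k$ light blocks that are special or contain a tail. Put $L_1=L\setminus X$ and $P_1=P\cap L_1$. If $(x,s)$ is not edited, then $D_s(x)\cap L_1=D_s^T(x)\cap L_1$, and this set does not overlap $P_1$. Hence $B\cap L_1$ overlaps $P_1$ for at most $k$ upper clusters $B$ of $T_0$.

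Delete these clusters, a smallest upper cluster $B_0$ of $T_0$ containing $P_1$, the blocks in $X$, and the colors in $\sigma(X)\cup I(P)$. These are at most $12k^2+16k+1\le K$ nodes. The genes in $X$ are now isolated.

A remaining path cannot pass from $P$ to its complement through a color, because $I(P)$ was deleted. It cannot do so through a tie edge, because $T$ is admissible. It would thus contain the path in $T_0$ from a block in $P_1$ to a block in $L_1\setminus P$. Let $B$ be the top of this path. Either $B\cap L_1$ overlaps $P_1$, or $B\supseteq P_1$ and the path visits $B_0$. In both cases it uses a deleted node. ∎

### 4.4 Two Reduction Rules

The first rule simplifies highly connected blocks.

**Lemma 6.** *Suppose that three heavy blocks $h_1,h_2,h_3$ are pairwise joined by more than $K$ internally disjoint paths in $\Gamma$. Then a safe polynomial-time transformation rejects the instance, or reduces the number of blocks while adding only $2k+1$ vertices, each of a new color.*

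*Proof.* By Lemma 5, every upper cluster of a narrow solution contains all or none of the three blocks. They are therefore siblings, and we tie them.

Let $s$ be a color missing from some $h_i$. In an admissible tree, the best matches of color $s$ for $h_i$ are $C[s]$, where $C$ is the smallest cluster that contains the common parent and meets $L[s]$. Thus the blocks $h_i$ lacking $s$ must have a common value $R_s$ in $G$. Otherwise we reject.

Replace the three blocks by two tied blocks $g$ and $h$, which inherit their ties. The block $g$ receives one vertex of $h_1$ for each color common to all three blocks, as well as $2k+1$ new vertices with pairwise distinct new colors. The block $h$ receives the remaining vertices. Both are heavy. Every new vertex receives arcs from all other vertices. For an old color $s$, a vertex of $g$ or $h$ gets the normalized row if $s$ occurs in its block, and the value $R_s$ otherwise.

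Exchanging the three siblings for the two matches the admissible trees of the two instances. It changes neither the edits with tails outside these blocks nor the interfaces of upper clusters. In both instances, the blocks contain no tail exactly if $R_s=C[s]$ for all colors $s$ that are not common to $h_1,h_2,h_3$. Hence solutions correspond to solutions of the same cost, and narrowness is preserved. ∎

The second rule is the central step. Among many highly connected colors, it identifies one around which the tree can be fixed without increasing the cost. Put $N=13K^2$.

**Lemma 7.** *Suppose that Lemma 6 does not apply and that a subdivision of the complete graph on $N+3$ nodes is given in $\Gamma$. Then a safe polynomial-time transformation rejects the instance, or reduces the number of colors having at least two vertices. It adds no vertices and does not increase the number of blocks.*

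*Proof.* Let $T$ be a narrow solution. The objects used by the transformation will be defined without reference to $T$. If they fail to exist, there is no narrow solution and we reject.

*Step 1: The branch nodes.* Genes and light blocks have degree at most $2k+3$, so they are not branch nodes. Any two branch nodes are joined by $N+2$ internally disjoint paths. Hence at most two of them are heavy blocks.

Let $P,P'$ be upper clusters of $T_0$ with $P'\not\subseteq P$. Every path between the nodes $P$ and $P'$ uses the edge from $P$ to its parent, a color in $I(P)$, or a special block. Thus at most one branch node is an upper cluster.

We can therefore fix a set $Z$ of $N$ branch nodes that are colors. For $t\in Z$, the paths to the other members of $Z$ start through distinct genes and continue through distinct blocks. Hence $L[t]$ meets at least $N-1$ blocks.

Call a subset of $L$ *large* if it contains $L[t]$ for all but at most $2K$ colors $t\in Z$. Then:

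> (∗) A separable set that contains all but at most $k$ vertices of $L[t]$ for some $t\in Z$ is large.

Indeed, at most $k$ of the paths from $t$ start with a gene outside the set, and at most $K$ meet the separator in a node other than $t$. Every other path ends in a color all of whose genes belong to the set.

Any two large sets intersect. By (∗), applied to the complement, a large separable set meets every $L[t]$ with $t\in Z$. Moreover, the large clusters of $T$ form a chain of upper clusters, and so do those of $T_0$. Let $C$ be the smallest large cluster of $T$, and let $B$ be that of $T_0$. Since $|S^*|\le 2K$, the set $L_0$ is large, so $B\subseteq L_0$. By (∗), no child of $C$ or of $B$ contains a set $L[t]$ with $t\in Z$.

*Step 2: Few colors are dominant.* Let $V_t$ be the set of vertices whose row of color $t$ is partial in $G$. Call $t\in Z$ *dominant* if $V_t$ contains $L[t']$ for all but at most $3K$ colors $t'\in Z$.

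Suppose that we can choose $4K$ dominant colors. Since $N>12K^2+2K+k$, there is a color $t'\in Z$ such that $L[t']$ lies in $C$, lies in all $4K$ sets $V_t$, and contains no tail. At least $2K$ of the chosen colors satisfy $L[t]\subseteq C$. For each such $t$ and each $y\in L[t']$ we have $N^T_t(y)\ne L[t]$. So the child of $C$ containing $y$ has $t$ in its interface.

By narrowness, this child is a block, and it is heavy. As $L[t']$ meets at least three blocks, we obtain three heavy blocks sharing $2K$ colors. Lemma 6 would then apply.

Consequently, the set $Z'$ of non-dominant colors in $Z\setminus S^*$ has more than $K^2$ elements.

*Step 3: Both trees determine $V_t$.* Let $t\in Z'$. Suppose that a partial row $(x,t)$ of $G$ or of $G(T,\sigma)$ misses at most $k$ vertices of $L[t]$. In the first case, $D_t(x)\cap L_0$ is an upper cluster of $T_0$ contained in $V_t$. In the second case, $D_t^T(x)$ is an upper cluster of $T$ contained in $V_t$ up to at most $k$ tails. By (∗) this cluster is large, so $t$ is dominant, a contradiction.

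Changing a row of color $t$ from partial to full, or conversely, would thus take more than $k$ edits. Hence $V_t$ is also the set of vertices with a partial row of color $t$ in $G(T,\sigma)$. This is the union of the children of $A=\operatorname{lca}_T(L[t])$ that meet $L[t]$. The cluster $A$ is large, so $A\supseteq C$. If $A\ne C$, then $C\subseteq V_t$ because $C$ meets $L[t]$, and $t$ would be dominant. Therefore $A=C$.

By Lemma 4(2), $T_0$ explains the rows of color $t$ of all vertices in $L_0$, so the same argument applies to $T_0$. We obtain:

> (∗∗) For $t\in Z'$, the set $V_t$ is the union of the children of $C$ that meet $L[t]$, and $V_t\cap L_0$ is the union of the children of $B$ that meet $L[t]$.

*Step 4: Choice of a color.* The *profile* of a vertex $z$ is $\pi(z)=\{t\in Z'\mid z\in V_t\}$. It is *short* if $|\pi(z)|\le9k$. By (∗∗), profiles are constant on each child of $C$ and on each child of $B$. On a child $P$ of $C$, the profile is contained in $I(P)$. Thus a vertex whose profile is not short lies in a block that is a child of $C$.

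Call a row $(z,s)$ with $z\in B$ *high* if $B\subseteq D_s(z)$. All high rows of color $s$ have the same value, and it contains $B[s]$. We *protect* the following vertices:

- all vertices of $X^*$;
- for each special block, one vertex of a block in $L_0$ tied to it, if there is such a block;
- for each $s\in I(B)$, one vertex of $B[s]$;
- for each $s\in I(B)$, $k+1$ vertices with a high row of color $s$, or all of them if there are fewer.

At most $75k^3$ vertices are protected. Their short profiles cover at most $675k^4<K^2$ colors. Choose $t\in Z'$ outside these profiles, and put
$$W=\{z\in V_t\mid \pi(z)\text{ is short}\}.$$
The set $W$, which may be empty, contains no protected vertex. By (∗∗) it is both a union of children of $C$ and a union of children of $B$.

*Step 5: The rows of $W$.* Let $Y\subseteq W$ be a child of $B$, and let $z\in Y$. We claim that
$$N_s(z)=N_s^{T_0}(z)\ \text{ if } s\in\sigma(Y),\qquad (z,s)\text{ is high if } s\notin\sigma(Y). \tag{2}$$

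Suppose first that $(z,s)$ is not high. Then $D_s(z)\cap L_0\subseteq Y$. A vertex $y\in N_s(z)\setminus Y$ would belong to $X^*$ and hence not to $W$. So some $t'\in Z'$ would lie in exactly one of $\pi(y)$ and $\pi(z)$. Choose $c\in L[t']\setminus Y$. Then $c\in L_0$, and $y,z,c$ witness an overlap of $D_s(z)$ and $V_{t'}$.

Since $t'$ is not dominant, some row of color $t'$ is full, and $V_{t'}$ is its $E$-set. The resulting conflict avoids $U$, because $t'\notin S^*$, $z,c\in L_0$, and $(y,s)$ is an own row. Therefore $\emptyset\neq N_s(z)\subseteq Y$. In particular $s\in\sigma(Y)$, and Lemma 4(2) gives the asserted equality.

Now suppose that $(z,s)$ is high and $s\in\sigma(Y)$. Lemma 4(2) gives
$$B[s]\subseteq N_s(z)\cap L_0=N^{T_0}_s(z)\subseteq Y.$$
As $Y$ contains no protected vertex, $s\notin I(B)$. Hence $B[s]=L[s]$, and both values equal $L[s]$. This proves (2).

*Step 6: An exchange argument.* Obtain $T'$ from $T$ by removing the subtrees at the children of $C$ inside $W$. In their place, attach to $C$ the subtrees of $T_0$ at the children of $B$ inside $W$.

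The new upper clusters do not separate tied blocks in $L_0$, by Lemma 4(1). Nor do they contain a block tied to a special block, for then they would contain a protected vertex. Hence $T'$ is admissible.

We show that every edit of $T'$ is an edit of $T$. Vertices outside $W$ keep their best matches. Let $z\in Y\subseteq W$ be as in Step 5, and let $P\subseteq W$ be the child of $C$ in $T$ that contains $z$. If $s\in\sigma(Y)$, then $T'$ explains $(z,s)$ by (2). If $s$ occurs in neither $Y$ nor $P$, then $N^{T'}_s(z)=N^T_s(z)$.

In the remaining case $s\in\sigma(P)\setminus\sigma(Y)$, the row $(z,s)$ is high and
$$N^T_s(z)\subseteq P[s]\subseteq C[s]=N^{T'}_s(z).$$
It suffices to prove $C[s]\subseteq N_s(z)$. This is clear if $(z,s)$ is full. Otherwise $s\in I(B)$, since $\emptyset\ne B[s]\subseteq N_s(z)$.

As $z$ is not protected, there are $k+1$ protected vertices with a high row of color $s$. One of them, say $z'$, is not a tail of $T$. Thus $N^T_s(z')=N_s(z)\supseteq P[s]$. The cluster defining this value meets $P$ and contains $z'\notin P$, so it contains $C$. Hence $C[s]\subseteq N_s(z)$, and $T'$ is a solution.

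*Step 7: The transformation.* By (2) and the admissibility of $T'$, every child of $B$ inside $W$ is resolved. We check this, reject if it fails, and contract these children. The tree $T'$ becomes a solution whose upper clusters are upper clusters of $T$. It is therefore narrow. By Step 4, all blocks meeting $L[t]$ are children of $C$ in this solution, so we can safely tie them.

All admissible trees now have the same rows of color $t$: a vertex in one of these blocks finds its best matches in its block, and every other vertex has a full row. We subtract the cost of these rows from the budget. Finally, we give each vertex of $L[t]$ a new color of its own and arcs from all other vertices. Every tree explains the rows of the new colors, the remaining rows are unaffected, and no interface grows. ∎

## 5 Algorithmic Considerations

### 5.1 Exact Correction

Disjoint-paths logic extends first-order logic by predicates asserting the existence of vertex-disjoint paths between given pairs of nodes. In particular, it can express that two nodes are connected after the deletion of a given tuple of nodes. We use two published results. The first extends a theorem of Pilipczuk et al. [10].

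**Proposition 1** ([11, Thm. 1.1]). *There is an algorithm that, given a graph $\Gamma$ with unary predicates that excludes a graph $H$ as a topological minor, and a formula $\varphi(\bar x)$ of disjoint-paths logic, finds a tuple satisfying $\varphi$ or reports that none exists. It runs in time $g(H,\varphi)\,|V(\Gamma)|^3$ for a computable function $g$.*

**Proposition 2** ([12]). *Whether $\Gamma$ contains a subdivision of $H$ can be decided in time $g(H)\,|V(\Gamma)|^3$ for a computable function $g$.*

The subdivision itself is obtained by deleting edges as long as the answer remains positive. We can now prove the main result.

**Theorem 3.** *BMG Editing, BMG Completion and BMG Deletion can be solved in time $f(k)\,n^{O(1)}$, where $f$ is computable. Neither $f$ nor the exponent depends on the number of colors. If the answer is positive, an optimal correction and a tree explaining it are found within the same bound.*

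*Proof.* By Lemma 2 it suffices to solve shallow instances. After applying Lemma 3, we repeat the following steps.

1. Compute $U$, $T_0$ and $\Gamma$ for the current instance.
2. If Lemma 6 applies, which is tested by flow computations, apply it and start again.
3. If $\Gamma$ contains a subdivision of the complete graph on $N+3$ nodes, apply Lemma 7 and start again.

Each round decreases the sum of the number of blocks and the number of colors with at least two vertices. Thus there are at most $2n$ rounds, and the instance always has $O(kn)$ vertices. All steps are safe. It remains to solve an instance for which $\Gamma$ has no such subdivision.

We mark the four kinds of nodes of $\Gamma$, the root $L$, and the special blocks by unary predicates. For each $x\in X^*$ we add predicates for $x$, for its in-neighbors, and for its out-neighbors in $G$. For each $s\in\sigma(X^*)$ we add predicates for the node $s$ and for the genes $z$ with $N_s(z)\cap L_0=\emptyset$. These are $O(k^2)$ predicates.

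A gene $y\in L_0$ belongs to an upper cluster $P\ne L$ of $T_0$ if and only if it can be separated from the root by deleting $P$, the special blocks, and at most $20k^2$ colors. If $y\in P$, we delete $I(P)$. If $y\notin P$, its path to the root in $T_0$ survives. Membership in the clusters of $T_0$ is therefore definable.

For $z,y\in L_0$ of distinct colors, put $s=\sigma(y)$. By Lemma 4(2), $zy$ is an arc of $G$ exactly if $N_s(z)\cap L_0\ne\emptyset$ and every cluster of $T_0$ that contains $z$ and meets $L[s]$ contains $y$. The first condition holds automatically for $s\notin\sigma(X^*)$ and is recorded by a predicate otherwise. Arcs incident with $X^*$ are recorded directly. Thus the arc relation of $G$ is defined in $\Gamma$ by a formula whose length is bounded in terms of $k$.

Now take variables for at most $k$ distinct ordered pairs of genes, each pair having different colors and lying in different blocks. We require that the price of changing these pairs is within the budget, and that the resulting digraph satisfies the conditions of Observation 2.

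These conditions are first-order statements about arcs, colors, blocks, and tie edges. Tie edges suffice because being siblings is transitive. Proposition 1 finds the edits if they exist, and Observation 2 provides the tree. ∎

### 5.2 Limits of Approximation

When the number of errors is not small, the factor in Corollary 2 is essentially optimal.

**Theorem 4.** *For every $\varepsilon>0$ and each of the three modification problems, it is NP-hard to distinguish inputs that require at most $n^{\varepsilon}$ modifications from inputs that require more than $n^{1-\varepsilon}$. In particular, unless P = NP, none of them has a polynomial-time $n^{1-\varepsilon}$-approximation.*

*Proof.* We reduce from 3-SAT with clauses $1,\dots,m$, where $m\ge2$. We may assume that each clause has three distinct variables and that no variable occurs in every clause. The colors are $0,1,\dots,m$.

*Construction.* We begin with a tree of *cells*. Its root $R$ has a child $A_i$ for each variable $i$. The cell $A_i$ has children $B_i^0$ and $B_i^1$, and $B_i^b$ has one child $C_i^b$. For each color $s$, certain cells are *$s$-cells* and issue genes of color $s$, called *tokens*:

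- The $0$-cells are all $A_i$ and all $C_i^b$. Each issues one token.
- For a clause $j$, the root is a $j$-cell and issues five tokens. The cell $B_i^b$ is a $j$-cell issuing two tokens, unless assigning $b$ to variable $i$ falsifies a literal of clause $j$.

Every cell is an $s$-cell for some $s$. Attach to every cell two stars with $M$ leaves of each color. Attach to every $s$-cell also an *$s$-guard*, a star with $M$ leaves of each color other than $s$. The leaves of all these stars are the *skeleton genes*, and $G$ restricted to them is the BMG of the tree just described.

A token of color $s$ receives arcs from the $s$-guards at its issuing cell and at the ancestors of that cell. There are no other arcs between tokens and skeleton genes. Between tokens of distinct colors we put all arcs in the case of deletion, and none otherwise. If there are $q$ tokens, then $n=q+rM$, where $q$ and $r$ are polynomial in the size of the formula.

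*Satisfiable formulas.* Let $i\mapsto b(i)$ be a satisfying assignment. Attach a new star to each $C_i^b$ and to each $B_i^{b(i)}$. For a color $s$, assign each new star to the lowest $s$-cell above it. Each $0$-cell receives one star. For a clause $j$, the root receives between three and five stars, and every other $j$-cell receives one or two.

We can therefore distribute the tokens of each $s$-cell among its stars so that every new star contains every color. The resulting tree agrees with $G$ on all pairs involving a skeleton gene. It has at most $q^2$ edits, all of the permitted kind.

*Trees with few edits.* Let $T$ have fewer than $M/2$ edits. From each skeleton star and each of its colors, choose a *reference gene* that is incident with no edit. Let $\Omega$ be the set of reference genes, and let $\Omega_Q$ consist of those below a cell $Q$ in the construction. Every row of a skeleton gene in $G(T,\sigma)$ contains a reference gene.

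The *group* of a token $x$ is the largest cluster that contains $x$ and avoids $\Omega$. Let $A$ be the smallest cluster that contains $x$ and meets $L[s]$. If $A$ contained some $\omega\in\Omega$, then $N^T_s(\omega)\subseteq A[s]=N^T_s(x)$. This is impossible, since $N_s^T(x)$ avoids $\Omega$. Hence every group contains all colors. No arc of $G(T,\sigma)$ leaves a group, so groups consist of tokens.

Put $\widehat Q=\operatorname{lca}_T(\Omega_Q)$. Let $Q$ be an $s$-cell, let $\omega$ be a reference gene of its $s$-guard, and let $A$ now be the smallest cluster that contains $\omega$ and meets $L[s]$. Then $A[s]\cap\Omega=\Omega_Q[s]$. Observation 1 determines which reference genes lie in $A$:

- A reference gene outside $\Omega_Q$ has a member of $\Omega\setminus\Omega_Q$ in its row of color $s$. It therefore lies outside $A$.
- For a member of $\Omega_Q$ outside the star of $\omega$, the row of color $s$ contains some but not all of $A[s]$. It therefore lies in $A$.
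- For the reference genes in the star of $\omega$, the preceding argument applies with the color $\sigma(\omega)$.

Thus $A\cap\Omega=\Omega_Q$, and $A=\widehat Q$ by minimality. It follows that the clusters $\widehat Q$ are nested or disjoint exactly as the cells are. It also follows that, for an $s$-cell $Q$, a token of color $s$ lies in $\widehat Q$ if and only if it was issued at or below $Q$. Each group is contained in or disjoint from each $\widehat Q$.

Let $g_i$ and $g_i^b$ be the groups of the tokens of color $0$ issued at $A_i$ and $C_i^b$, respectively. Then
$$g_i\subseteq\widehat A_i\setminus(\widehat C_i^0\cup\widehat C_i^1)\qquad\text{and}\qquad g_i^b\subseteq\widehat C_i^b,$$
so these groups are pairwise distinct. Choose $b(i)$ such that $g_i$ is disjoint from $\widehat B_i^{\,1-b(i)}$.

Suppose that this assignment falsifies a clause $j$. The six groups $g_i$ and $g_i^{b(i)}$ of its three variables are then disjoint from $\widehat Q$ for every $j$-cell $Q\ne R$. Each contains a token of color $j$, which must have been issued at $R$. There are only five such tokens. Hence the formula is satisfiable.

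Finally, take $M=(2q+2r)^{\lceil2/\varepsilon\rceil}$. Then $n^\varepsilon\ge4(q+r)^2$ and $n\le(q+r)M$. Therefore $q^2\le n^\varepsilon$ and $n^{1-\varepsilon}<M/2$. Applying this gap with $\varepsilon/2$ gives the statement on approximation. ∎

## 6 Concluding Remarks

Best match data with few errors can be corrected optimally in fixed-parameter time, however many species are involved. This settles the question of fixed-parameter tractability raised in [4]. Without a bound on the number of errors, the best polynomial-time approximation factor for editing is $n^{1\pm o(1)}$ unless P = NP. The way in which errors are counted matters here: if one counts genes with an incorrect list rather than incorrect arcs, Corollary 2 gives the constant factor five.

Theorem 3 is a classification result. Its function $f$ is inherited from Proposition 1 and is far too large for applications, whereas the algorithms of Section 3 are elementary. It would be interesting to know whether editing, like deletion, can be solved in time $2^{O(k)}n^{O(1)}$. The reduction in Theorem 4 uses a growing number of colors, so the existence of a constant-factor approximation for a fixed number of species also remains open.
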